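# The structure of compact Strominger Kähler-like manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simply connected Strominger Kähler-like (SKL) manifolds have been classified. We determine the compact ones, in every dimension, up to finite covers and deformation and modulo Kähler geometry. The building blocks are flat tori, Heisenberg nilmanifolds over totally real number fields, certain torus bundles over Kähler orbifolds, and compact Lie groups. As applications we settle the question of Yau, Zhao and Zheng on deck groups of SKL threefolds, and their conjectures on trivial canonical bundles and on locally conformally Kähler metrics.

## 1. Introduction

A Hermitian manifold is *SKL*, or Bismut Kähler-like, if the curvature of its Strominger–Bismut connection has the symmetries of a Kähler curvature tensor. Equivalently, the metric is pluriclosed and the torsion is parallel [ZZ1]. All manifolds are connected.

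A *Sasakian 3-manifold* is a Riemannian 3-manifold with a unit Killing field $\xi$ whose dual form satisfies $d\eta=c\,e$. Here $c>0$ is constant and $e$ is the area form of $\xi^\perp$. Consider an even-dimensional Riemannian product of complete simply connected manifolds
$$Y\times\mathbb R^k\times S_1\times\dots\times S_s\times K, \tag{1}$$
where $Y$ is Kähler, the $S_i$ are Sasakian 3-manifolds, and $K$ is a compact Lie group with a bi-invariant metric. Fix a maximal torus $T_K$, view its Lie algebra $\mathfrak t_K$ as a space of left-invariant fields, and put
$$V=\mathbb R^k\oplus\bigoplus_i\mathbb R\xi_i\oplus\mathfrak t_K .$$
A *standard complex structure* on (1) is given by:

- the complex structure of $Y$;
- rotation by $\pi/2$ on each $\xi_i^\perp$;
- a choice of positive roots on $\mathfrak t_K^\perp$;
- a constant orthogonal complex structure on $V$.

Let $\mathrm{Aut}(Y)$ be the group of holomorphic isometries, $\mathrm{Aut}(S_i)$ the group of isometries preserving $\xi_i$, and $\mathrm{Aut}(K)$ the group of maps $x\mapsto uxv$ with $u\in K$, $v\in T_K$. A *standard quotient* is a quotient of (1) by a discrete, freely acting subgroup of $\mathrm{Aut}(Y)\times\mathbb R^k\times\prod\mathrm{Aut}(S_i)\times\mathrm{Aut}(K)$.

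### Previous results

The main theorem of Yau, Zhao and Zheng [YZZ, Theorem 7] describes the universal covers of complete SKL manifolds of complex dimension at most 3. Zhao and Zheng [ZZ2] treated dimensions 4 and 5. Barbaro, Pediconi and Tardini treated all dimensions.

**Theorem 0** ([BPT, Theorem A and Proposition 3.4]). *The complete simply connected SKL manifolds are exactly the products (1) with a standard complex structure. The torsion is the sum of the forms $\eta_i\wedge d\eta_i$ and the Cartan 3-form of $K$.*

Moroianu and Schwahn [MS] extended this to the Riemannian and almost Hermitian settings. These results concern the universal cover. Compact quotients have been described when the Bismut connection is flat [WYZ] or has zero Ricci form [BPT, Theorem B]. In dimensions 2 and 3, Belgun [Be1, Be2] constructed deformations to locally homogeneous structures. The deck group was left undetermined in [YZZ], even in dimension 3.

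### New results

A *deformation* is a smooth path $(J_t,g_t)$ of SKL structures on a compact manifold.

Let $\mathrm{Nil}(R)$ be the group of upper unitriangular $3\times3$ matrices over a ring $R$. Put $\mathrm{Nil}=\mathrm{Nil}(\mathbb R)$, and let $\widetilde{SL}_2$ be the universal cover of $PSL_2(\mathbb R)$. These two groups carry left-invariant Sasakian structures, fibring over $\mathbb C$ and over the hyperbolic plane $\mathbb H$ respectively.

**Theorem A.** *Every compact SKL manifold has a finite cover that can be deformed to a standard quotient of the form*
$$T^k\times N\times(\widetilde Q\times_\sigma G). \tag{2}$$
*The product is Riemannian, and the pieces, any of which may be a point, are as follows.*

1. *$T^k$ is a flat torus.*
2. *$N=\Gamma_N\backslash\mathrm{Nil}^a$. Here $F$ is a product of totally real number fields of total degree $a$, $\mathrm{Nil}^a=\mathrm{Nil}(F\otimes\mathbb R)$, and $\Gamma_N$ has finite index in $\mathrm{Nil}(\mathcal O_F)$.*
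3. *$\widetilde Q=\widetilde{SL}_2^{\,b}\times Y$, with $Y$ simply connected and Kähler. A discrete subgroup $\Gamma_Q\subset\widetilde{SL}_2^{\,b}\times\mathrm{Aut}(Y)$ acts freely and cocompactly on it, and contains a finite-index subgroup of the centre $\mathbb Z^b$ of $\widetilde{SL}_2^{\,b}$. Thus $Q=\Gamma_Q\backslash\widetilde Q$ is a Seifert $T^b$-bundle over a compact Kähler orbifold.*
4. *$G$ is a compact simply connected Lie group, and $\widetilde Q\times_\sigma G$ is the flat principal bundle over $Q$ defined by a homomorphism $\sigma:\Gamma_Q\to G$.*

*Conversely, every even-dimensional manifold (2) carries an SKL structure.*

The converse is immediate from Theorem 0. Every compact Kähler manifold occurs as $Q$, so the Kähler factor cannot be removed. The factor $Y$ is a Kähler factor of the original universal cover. If there is no such factor, the model is a compact quotient of the Lie group $\mathbb R^k\times\mathrm{Nil}^a\times\widetilde{SL}_2^{\,b}\times G$ with a left-invariant Hermitian structure.

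The proof rests on the following statement, which involves no deformation.

**Theorem B.** *Every compact SKL manifold is finitely covered by a standard quotient $\Gamma\backslash(Z\times C)$ with the properties below. Here $Z=Y\times\mathbb R^k\times S_1\times\dots\times S_p$ with the $S_i$ noncompact, and $C$ is the product of $K$ and the compact Sasakian factors.*

1. *$P=\Gamma\backslash Z$ is a compact manifold, so the cover is a flat $C$-bundle over $P$.*
2. *The fields $\xi_1,\dots,\xi_p$ generate a locally free action of a compact $p$-dimensional torus on $P$. The quotient is an orbifold $\Delta\backslash(Y\times\mathbb R^k\times\prod\Sigma_i)$, where each $\Sigma_i$ is conformally $\mathbb C$ or $\mathbb H$.*
3. *If $\Sigma_i\cong\mathbb H$, then $\xi_i$ is periodic on $P$. On the product $\mathbb C^a$ of the remaining $\Sigma_i$, the group $\Delta$ acts through a lattice $L$ of translations. Moreover $L\otimes\mathbb Q$ is free of rank two over a product $F$ of totally real fields, acting on $\mathbb C^a$ through its real embeddings.*

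Call $S^3$ and the compact quotients $\Gamma\backslash\mathrm{Nil}$ and $\Gamma\backslash\widetilde{SL}_2$ *model 3-manifolds*.

**Corollary C.** *Up to finite covers and deformation, the compact non-Kähler SKL threefolds are:*

1. *products of two model 3-manifolds;*
2. *products of a model 3-manifold, a circle and a compact Riemann surface;*
3. *$\mathrm{Nil}(\mathcal O_F)\backslash\mathrm{Nil}^2$, with $F$ a real quadratic field;*
4. *$\Delta\backslash PSL_2(\mathbb R)^2$, with $\Delta$ an irreducible torsion-free cocompact lattice;*
5. *$S^1\times\Delta\backslash(PSL_2(\mathbb R)\times\mathbb H)$, with $\Delta$ as in 4.*

*No finite cover of a manifold of type 3 or 4 is homotopy equivalent to a product of two closed 3-manifolds.*

Yau, Zhao and Zheng asked whether a compact SKL threefold covered by a product of two Sasakian 3-manifolds is finitely covered by such a product, and expected so. The answer is no, and types 3 and 4 are exactly the topological exceptions.

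Conjecture 3 of [YZZ] says that a compact non-Kähler SKL manifold with trivial canonical bundle deforms to a nilmanifold. The correct statement is the following.

**Corollary D.** *Let $M$ be a compact SKL manifold with trivial canonical bundle. A finite cover of $M$ deforms, through SKL manifolds with trivial canonical bundle, to the product of a nilmanifold with left-invariant Hermitian structure and a simply connected Ricci-flat Kähler manifold. Even for non-Kähler $M$, neither the finite cover nor the second factor can be omitted.*

Finally, we observe that a criterion of Istrati yields Conjecture 1 of [YZZ], which was left open in [BPT].

**Proposition E.** *A compact non-Kähler SKL manifold of complex dimension at least 3 admits no locally conformally Kähler metric.*

## 2. First reductions

Let $M=\Gamma\backslash\widetilde M$ be a compact SKL manifold. Deformations lift to finite covers, so we may replace $\Gamma$ by a finite-index subgroup at any stage. We call this *shrinking* $\Gamma$.

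We use Hodge theory on compact Riemannian manifolds and orbifolds [Ba]. By the Weitzenböck formula, the Laplacian commutes with every parallel endomorphism of the bundle of forms. This classical fact has two consequences.

- **(H1)** The product of a harmonic form and a parallel form is harmonic. If it is exact, it therefore vanishes pointwise.
- **(H2)** A parallel splitting of the tangent bundle grades the cohomology ring by multidegree. A closed form of pure multidegree has a harmonic representative of the same multidegree.

The group $\mathrm{Aut}(\mathbb C)$ of field automorphisms acts by ring automorphisms on $H^*(\,\cdot\,;\mathbb Q)\otimes\mathbb C$. Its fixed vectors are rational, and its invariant subspaces are defined over $\mathbb Q$. The Lie algebra of a torus has the rational structure given by $\ker\exp$.

**Lemma 2.1.** *After shrinking $\Gamma$, the manifold $M$ is a standard quotient. In particular, $V$ descends to an abelian, $J$-invariant algebra of holomorphic Killing fields on $M$.*

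*Proof.* Write $\widetilde M$ as in (1), and put $V_0=\bigoplus\mathbb R\xi_i\oplus\mathfrak t_K$. The orthogonal complement of $V_0+JV_0$ in $V$ is a complex subspace of the Euclidean factor. Absorb it into $Y$, so that $V=V_0+JV_0$.

The kernel of the torsion is $T(Y\times\mathbb R^k)$. Hence $\Gamma$ permutes the remaining irreducible de Rham factors, namely the $S_i$ and the simple factors of $K$. After shrinking, it preserves each of them and acts on $K$ by maps $x\mapsto uxv$.

On each of these factors, contract the torsion with the restriction of the fundamental form. This gives a $\Gamma$-invariant vector field. On $S_i$ it is a nonzero multiple of $\xi_i$. On a simple factor of $K$ it is a nonzero multiple of the left-invariant field dual to the sum of the positive roots. That element is regular, so $v\in T_K$.

Thus $\Gamma$ fixes every field in $V_0$, and hence every field in $V$. It therefore acts on $\mathbb R^k$ by translations and on $Y$ by holomorphic isometries. ∎

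**Lemma 2.2.** *If $S_i$ is noncompact, the flow of $\xi_i$ makes it a principal $\mathbb R$-bundle over a complete surface $\Sigma_i$ conformal to $\mathbb C$ or $\mathbb H$. The group $\Gamma$ preserves the complete conformal metrics of constant curvature on $\Sigma_i$.*

*Proof.* The Lie group $\mathrm{Aut}(S_i)$ acts properly and cocompactly, and the flow of $\xi_i$ is central in it. This flow is either a closed copy of $\mathbb R$ or dense in a central torus.

Suppose the second case holds. By cocompactness, a circle in this torus with generator close to $\xi_i$ acts locally freely. The quotient is a noncompact orientable 2-orbifold with trivial orbifold fundamental group, hence a plane without cone points. Then $S_i\cong\mathbb R^2\times S^1$, contradicting simple connectivity.

So the flow is proper and free. The quotient $\Sigma_i$ is a complete simply connected surface. An $\mathbb R$-bundle has a section, so the area form of $\Sigma_i$ is exact and $\Sigma_i$ is noncompact.

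The last assertion is clear for $\mathbb H$. For $\mathbb C$, an orientation-preserving isometry of $\Sigma_i$ has the form $z\mapsto\lambda z+\mu$. If $\lambda\ne1$ it has a fixed point, which forces $|\lambda|=1$. ∎

Write $\widetilde M=Z\times C$ as in Theorem B. Let $\sigma:\Gamma\to\mathrm{Aut}(C)$ be the projection to the product of the automorphism groups of the factors of $C$. This is a compact Lie group, so by Selberg's lemma we may assume that $\sigma(\Gamma)$ is torsion-free.

Since $C$ is compact, $\Gamma$ acts properly on $Z$. An element with a fixed point in $Z$ has finite order. It therefore acts trivially on $C$, has a fixed point in $\widetilde M$, and is the identity. This proves Theorem B(1).

## 3. The Reeb flows close up

Put $A=\bigoplus_{i\le p}\mathbb R\xi_i$ and $\eta=\sum_{i\le p}\eta_i\xi_i$. Then $Z$ is a principal $A$-bundle with connection $\eta$ over
$$\widetilde B=Y\times\mathbb R^k\times\Sigma_1\times\dots\times\Sigma_p .$$

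**Proposition 3.1.** *The group $\Lambda=\Gamma\cap A$ is a lattice in $A$.*

*Proof.* Let $T$ be the closure of the image of $A$ in $\mathrm{Isom}(P)$. It is a torus, with Lie algebra $\mathfrak t\supset A$, and no proper rational subspace of $\mathfrak t$ contains $A$. We must show that $\mathfrak t=A$.

The torus $T$ preserves all tensors preserved by $A$. So each $X\in\mathfrak t$ lifts to a sum of $\Gamma$-invariant Killing fields on the factors of $Z$, and it preserves each $\eta_i$ and the Kähler form $\omega_Y$.

*Step 1: the component of $X$ on $S_i$ is a constant multiple of $\xi_i$.* This component projects to a $\Gamma$-invariant Killing field $X_i$ on $\Sigma_i$, and $d(\eta_i(X))=-c_i\,\iota_Xe_i$. The function $\eta_i(X)$ has a maximum on $P$, so $X_i$ has a zero.

A nontrivial one-parameter group of automorphisms of $\mathbb C$ or $\mathbb H$ has at most one fixed point. If $X_i\neq0$, then $\Gamma$ would fix that point, contradicting cocompactness. Hence $X_i=0$ and $\eta_i(X)$ is constant. We obtain
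$$\mathfrak t=A\oplus\mathfrak h,\qquad \mathfrak h=\{X\in\mathfrak t:\eta(X)=0\}.$$

*Step 2: $\mathfrak h$ is rational and has a common zero.* A harmonic 1-form $\alpha$ on $P$ is closed and $T$-invariant, so $\alpha(X)$ is constant for $X\in\mathfrak t$. Let $\nu_i$ be the product of the volume forms of the factors other than $S_i$. The form $\alpha\wedge d\eta_i\wedge\nu_i$ is exact and equals $\pm c_i\alpha(\xi_i)\,\mathrm{vol}$. Hence $\alpha(\xi_i)=0$.

The common kernel in $\mathfrak t$ of the harmonic 1-forms is the kernel of $\pi_1(T)\otimes\mathbb R\to H_1(P;\mathbb R)$. It is rational and contains $A$, so it is all of $\mathfrak t$. Applying this to the parallel forms of $\mathbb R^k$ shows that $\mathfrak h$ is tangent to $Y$.

Extend the complex structure $J_Y$ by zero to a parallel endomorphism of $TP$. If $\alpha$ is harmonic, so is $\alpha\circ J_Y$. For $X\in\mathfrak h$, the closed form $\iota_X\omega_Y$ therefore satisfies $\langle\iota_X\omega_Y,\alpha\rangle=\alpha(J_YX)=0$ for all harmonic $\alpha$. So it is exact, and $X$ has a zero.

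The $T$-action has finitely many isotropy algebras. They are rational and lie in $\mathfrak h$, and we have just seen that they cover $\mathfrak h$. Thus $\mathfrak h$ is one of them.

*Step 3: Chern classes on the zero set.* Suppose $\mathfrak h\ne0$, and let $D$ be a component of its zero set. Locally $D=Y_0\times\mathbb R^k\times\prod S_i$, with $Y_0\subset Y$ complex and totally geodesic.

Choose a subtorus $T'$ with $\mathfrak t=\mathfrak t'\oplus\mathfrak h$. Then $\mathfrak t'$ is the graph of a linear map $\varphi:A\to\mathfrak h$. Give $A$ the rational structure of $\mathfrak t'$. It suffices to prove that $\varphi$ is rational: then $A$ is a proper rational subspace of $\mathfrak t$, which is a contradiction.

The torus $T'$ acts locally freely on $D$, with connection form $\eta$. The quotient $O=D/T'$ is a compact orbifold, locally $Y_0\times\mathbb R^k\times\prod\Sigma_i$. The Chern–Weil map
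$$A^*\to H^2(O;\mathbb R),\qquad \ell\mapsto[\ell(d\eta)], \tag{3}$$
is defined over $\mathbb Q$. It is injective because the $e_i$ are parallel on $O$. Its image $U=\mathrm{span}\,[e_i]$ is a rational subspace.

The algebra $\mathfrak h$ acts faithfully on the normal bundle of $D$ by parallel skew-Hermitian endomorphisms. Let $\mathcal L$ be the determinant of one of its weight bundles, so that $X\in\mathfrak h$ acts on $\mathcal L$ by $2\pi\sqrt{-1}\,\chi(X)$. The weights $\chi$ obtained in this way are rational and span $\mathfrak h^*$.

Let $\nabla$ be the connection on $\mathcal L$ induced by the Levi-Civita connection. Its Chern form is locally pulled back from $Y_0$, and so defines a class $f\in H^2(O;\mathbb R)$. The group $A$ acts on $\mathcal L$ by $\nabla$-parallel transport. Hence $T'$ acts by parallel transport for the connection $\nabla-2\pi\sqrt{-1}\,\chi\varphi(\eta)$. A power of $\mathcal L$ therefore descends to $O$ together with this connection. Consequently
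$$f+w\ \text{ is rational},\qquad\text{where } w=[\chi\varphi(d\eta)]\in U .$$

*Step 4: $w$ is rational.* Let $\epsilon\in\mathrm{Aut}(\mathbb C)$. Then $\epsilon(f)=f+v$, where $v=w-\epsilon(w)\in U\otimes\mathbb C$. Let $m\geq0$ be maximal with $f^m\ne0$. Then
$$(f+v)^{m+1}=\epsilon(f^{m+1})=0 .$$
By (H2), the component of degree $2m$ along $Y_0$ vanishes, that is, $f^mv=0$.

The harmonic representative of $f^m$ is a nonzero form along $Y_0$, while $v$ is represented by a constant combination of the $e_i$. By (H1) their product vanishes pointwise, so $v=0$.

Thus $w$ is rational. By (3), each $\chi\varphi$ is rational, and hence so is $\varphi$. ∎

The group $\Delta=\Gamma/\Lambda$ now acts effectively, properly and cocompactly on $\widetilde B$. The manifold $P$ is a Seifert $A/\Lambda$-bundle over the orbifold $B=\Delta\backslash\widetilde B$. This proves Theorem B(2).

## 4. Arithmetic of the base

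Our deformations use the following observation.

**Deformation principle.** Suppose the local product structure of $B$ varies smoothly, with $\Delta$ acting by translations on $\mathbb R^k$ and by holomorphic isometries on each other factor. Suppose the connection $\eta$ on $P\to B$ also varies smoothly, subject to $d\eta_i=c_ie_i$. Then we obtain a deformation of $M$ through standard quotients.

Indeed, over the simply connected space $\widetilde B$, an $A$-bundle with connection is determined by its curvature. So the metric $g_B+\sum\eta_i^2$ always makes $Z$ a product of a Kähler manifold, $\mathbb R^k$ and Sasakian 3-manifolds, on which $\Gamma$ acts factor by factor. We keep $C$, $\sigma$ and the complex structure of $V$ fixed, and apply Theorem 0.

**Making the curvature constant.** Let $\hat e_i$ be the area form of a constant curvature metric from Lemma 2.2. By (H2), its harmonic representative is a function times $e_i$. This function is harmonic, hence constant, and integration shows that it is positive. After rescaling, $\hat e_i-e_i=d\beta_i$ on $B$.

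Use the conformal metrics with area forms $(1-t)e_i+t\hat e_i$, and the connection forms $\eta_i+tc_i\beta_i$. This deformation changes neither the $A$-action on $P$ nor the action of $\Delta$ on the conformal surfaces $\Sigma_i$. In proving Theorems A and B(3), we may therefore assume that
$$\Sigma_i=\mathbb C,\ S_i=\mathrm{Nil}\quad(i\le a),\qquad \Sigma_i=\mathbb H,\ S_i=\widetilde{SL}_2\quad(a<i\le p=a+b).$$

**Lemma 4.1.** *If $\mathbb C$ is a flat complex factor of $\widetilde B$ preserved by $\Delta$, then the rotation character $\varrho:\Delta\to U(1)$ of this factor has finite image.*

*Proof.* We use the following theorem of Campana [Ca]; see also [Wa, Theorem 1.3]. On a compact Kähler manifold, the rank one local systems with $\dim H^1\ge r$ form a finite union of torsion translates of subtori of the character variety.

After multiplying by a circle if $k$ is odd, $B$ is a Kähler orbifold. Shrink $\Delta$ so that $\varrho(\Delta)$ is torsion-free, and suppose that $\varrho\ne1$. Point stabilisers then act trivially on the coordinate $z$ of our factor. So $\varrho$ defines a unitary local system on the normal complex space $|B|$ underlying $B$.

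Let $\widehat B\to|B|$ be a Kähler resolution that is an isomorphism over the smooth locus, and let $\mathcal L$ be the pulled-back local system. The points of $\widetilde B$ with trivial stabiliser form a connected set, so $\mathcal L$ has infinite monodromy group $\varrho(\Delta)$. The form $dz$ is a nonzero holomorphic $\mathcal L$-valued 1-form on $\widehat B$.

Apply Campana's theorem with $r=\dim H^1(\widehat B,\mathcal L)$. Since $\mathcal L$ is not torsion, it lies on a translate of a subtorus of positive dimension. So there is a real harmonic 1-form $\beta\ne0$ such that the flat connections $d+t\beta$ on $\mathcal L$ all have $\dim H^1\ge r$.

By semicontinuity, this dimension is constant near $t=0$. Hence the class $[dz]$ extends to nearby $t$, and its first-order obstruction $[\beta\wedge dz]$ vanishes, as in [GL]. The Hodge decomposition then gives $\beta^{1,0}\wedge dz=0$ as a holomorphic 2-form.

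By Hartogs' theorem, $\beta^{1,0}$ lifts to a holomorphic form on $\widetilde B$. It equals $u\,dz$, where $u\not\equiv0$ is holomorphic and $u\circ\delta=\varrho(\delta)^{-1}u$. The function $|u|$ attains its maximum, so $u$ is constant. Thus $\varrho=1$, a contradiction. ∎

After shrinking, $\Delta$ acts on $\mathbb C^a$ by translations. Let $L\subset\mathbb C^a$ be its image, and let $A_0=\bigoplus_{i\le a}\mathbb R\xi_i$. The next proposition and its proof give Theorem B(3).

**Proposition 4.2.**

1. *$\Lambda\cap A_0$ is a lattice in $A_0$. For $i>a$, the centre of $S_i=\widetilde{SL}_2$, viewed as a subgroup of $\mathbb R\xi_i$, lies in $\Lambda\otimes\mathbb Q$.*
2. *$L$ is a lattice in $\mathbb C^a$.*
3. *There are a product $F$ of totally real fields and an identification $\mathrm{Nil}^a=\mathrm{Nil}(F\otimes\mathbb R)$ under which the image of $\mathrm{Nil}(\mathcal O_F)$ in $\mathbb C^a$ is commensurable with $L$, and its centre is commensurable with $\Lambda\cap A_0$.*

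*Proof.* (1) Give $A$ the rational structure $\Lambda\otimes\mathbb Q$. As in (3), the map $\ell\mapsto[\ell(d\eta)]$ is a rational isomorphism from $A^*$ onto $U=\mathrm{span}\,[e_i]\subset H^2(B;\mathbb R)$.

The classes $[e_i\wedge e_j]$ with $i<j$ are linearly independent, and $e_i^2=0$. So the elements of square zero in $U\otimes\mathbb C$ form exactly the lines $\mathbb C[e_i]$. Hence $\mathrm{Aut}(\mathbb C)$ permutes these lines.

For $i>a$, let $t_i\xi_i$ generate the centre of $S_i$. The quotient of $S_i$ by its centre is the unit tangent bundle of $\Sigma_i$, so the class $[d\eta_i]/t_i=\pm c_1(T\Sigma_i)$ is rational. The corresponding line is therefore fixed. It follows that the splitting $A=A_0\oplus\bigoplus_{i>a}\mathbb R\xi_i$ is rational, and that each vector $t_i\xi_i$ is rational.

(2) The line spanned by $\Theta=[e_1\wedge\dots\wedge e_a]$ is invariant under $\mathrm{Aut}(\mathbb C)$. So the subspace $\{\alpha\in H^1(B;\mathbb R):\alpha\Theta=0\}$ is rational.

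By (H1), this subspace consists of the harmonic 1-forms along $\mathbb C^a$. Their coefficients are harmonic functions, hence constant. Thus the span of the forms $dx_i,dy_i$ with $i\le a$ is rational, and their period group $L$ is a lattice.

(3) Put $W=L\otimes\mathbb Q$ and $A_{0,\mathbb Q}=(\Lambda\cap A_0)\otimes\mathbb Q$. The map $B\to\mathbb C^a/L$ is injective on cohomology, because it pulls parallel forms back to parallel forms. Hence $\Omega=\sum_{i\le a}c_ie_i\,\xi_i$ restricts to a map $W\times W\to A_{0,\mathbb Q}$, and $\mathrm{Aut}(\mathbb C)$ permutes the lines $\mathbb Ce_i\subset\Lambda^2W_{\mathbb C}^*$.

It therefore permutes the planes $W_i=\bigcap_{j\ne i}\ker e_j\subset W_{\mathbb C}$. So the algebra of endomorphisms that are scalar on each $W_i$ equals $F\otimes\mathbb C$, for some $\mathbb Q$-algebra $F\subset\mathrm{End}(W)$. The $W_i$ are defined over $\mathbb R$, so $F\otimes\mathbb R=\mathbb R^a$. Thus $F$ is a product of totally real fields, and $W\cong F^2$.

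Since $\Omega(fx,y)=\Omega(x,fy)$ for $f\in F$, the map $\Omega$ factors through a map $F\cong\Lambda_F^2W\to A_{0,\mathbb Q}$. This is surjective, hence bijective by dimension. Now $\mathrm{Nil}^a=\mathbb C^a\times A_0$, with multiplication
$$(z,u)(z',u')=\big(z+z',\,u+u'-\tfrac12\Omega(z,z')\big).$$
Its rational form $W\times A_{0,\mathbb Q}$ is therefore $\mathrm{Nil}(F)$, which proves (3). ∎

## 5. Proof of Theorem A

### Step 1: splitting the base

The following lemma is a variant of the classical untwisting of Euclidean factors, in the spirit of Calabi and of Cheeger–Gromoll.

**Lemma 5.1.** *Let $B=\Delta\backslash(E\times X)$ be a compact Riemannian orbifold. Here $E$ is a Euclidean space, $X$ is simply connected, and $\Delta$ acts by translations on $E$ and by isometries on $X$. Let $\theta$ be the tautological parallel $E$-valued 1-form.*

*There is a smooth path of such structures on $B$, with the same $E$ and $X$, at whose end a finite-index subgroup of $\Delta$ is the product of a lattice in $E$ and a cocompact group of isometries of $X$. Moreover:*

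- *every $\Delta$-invariant tensor on $X$ stays invariant;*
- *the area form of a $\Delta$-invariant factor $\mathbb H$ of $X$ is unchanged as a form on $B$;*
- *$\theta$ is unchanged if its periods are discrete.*

*Proof.* Let $T$ be the closure of the translations of $E$ in the compact Lie group $\mathrm{Isom}(B)$. It preserves $\theta$ and all $\Delta$-invariant tensors of $X$. The form $\theta$ defines a linear surjection $\mathfrak t\to E$.

For a linear section $s:E\to\mathfrak t$, let $\pi_s=\mathrm{id}-s\theta$ be the associated projection $TB\to\ker\theta$, and put
$$g_s=|\theta|^2+\pi_s^*g_X .$$
The diffeomorphism $(v,x)\mapsto\exp(sv)(0,x)$ of $E\times X$ pulls $g_s$ back to the product metric. In the new coordinates, $\delta\in\Delta$ acts on $E$ by the same translation $\tau(\delta)$ as before. Its action on $X$ is composed with the $X$-component of $\exp(-s\tau(\delta))$. So invariant tensors stay invariant. The fields in $\mathfrak t$ are bounded, so they have no component along a factor $\mathbb H$, and the area form of such a factor is unchanged.

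The sections form an affine space, and rational subspaces are dense in the Grassmannian of $\mathfrak t$. So we can move from the original section to one with rational image. Then $\Delta$ contains a lattice $L'\subset E$ acting trivially on $X$.

Because $\tau|_{L'}=\mathrm{id}$, the map $L'\otimes\mathbb Q\to H_1(\Delta;\mathbb Q)$ is injective. Choose a homomorphism $\tau':\Delta\to L'\otimes\mathbb Q$ that is the identity on $L'$. Take $\tau'=\tau$ if $\tau$ has discrete image.

Let $\theta'$ be the harmonic $E$-valued 1-form with periods $\tau'$. It is invariant under $E$ and restricts to the identity on $E$. So $\theta_t=(1-t)\theta+t\theta'$ has a primitive of the form $v+h_t(x)$. With this primitive as the new coordinate on $E$, the metric $|\theta_t|^2+g_X$ is again the product metric, and the action on $X$ is unchanged.

At $t=1$, the group $\Delta$ acts on $E$ through the lattice $\tau'(\Delta)$. The subgroup $L'\times\ker\tau'$ has finite index. ∎

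Apply the lemma first with $E=\mathbb C^a$, where the periods are discrete by Proposition 4.2. Then apply it to the complementary factor with $E=\mathbb R^k$. No $e_i$ changes, so the deformation principle applies with $\eta$ fixed. After shrinking,
$$\Delta=L_0\times L\times\Delta_0,$$
with cocompact lattices $L_0\subset\mathbb R^k$, $L\subset\mathbb C^a$ and $\Delta_0\subset PSL_2(\mathbb R)^b\times\mathrm{Aut}(Y)$.

### Step 2: splitting the torus bundle

Let $\widetilde\Delta_0$ be the preimage of $\Delta_0$ in $\widetilde{SL}_2^{\,b}\times\mathrm{Aut}(Y)$. After shrinking $L$, some finite-index subgroup $\Gamma_N\subset\mathrm{Nil}(\mathcal O_F)$ maps onto $L$. The group
$$\Gamma'=L_0\times\Gamma_N\times\widetilde\Delta_0$$
acts on $Z$ preserving $\eta$, and maps onto $\Delta$. By Proposition 4.2, its kernel $\Lambda'\subset A$ is commensurable with $\Lambda$.

Lifts to $\Gamma$ and to $\Gamma'$ of the same element of $\Delta$ differ by a gauge transformation preserving $\eta$, that is, by an element of $A$. Since $A$ is central, these differences define a homomorphism $\Delta\to A/(\Lambda+\Lambda')$. After shrinking $\Delta$, and $\Gamma$ and $\Gamma'$ with it, its image is free abelian. It then lifts to a homomorphism $\psi:\Delta\to A$.

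Choose a smooth map $h:\widetilde B\to A$ with $h(\delta x)=h(x)+\psi(\delta)$. The connections $\eta-t\,dh$ descend to $P$ and have the same curvature, so they give a deformation.

The gauge transformation $z\mapsto z-h(z)$ identifies the final connection with $\eta$. It conjugates a lift $\gamma\in\Gamma$ of $\delta$ to $\gamma-\psi(\delta)$. The new group $\Gamma$ and the group $\Gamma'$ both have finite index in $\Gamma'\cdot(\Lambda+\Lambda')$. A finite-index subgroup of a product contains a product of finite-index subgroups. So, after shrinking,
$$P=T^k\times N\times Q,$$
with $N$ and $Q$ as in Theorem A.

### Step 3: the compact fibre

Suppose that a compact Sasakian factor $S_j$ has nonabelian $\mathrm{Aut}(S_j)^0$. Then $SU(2)$ acts on it nontrivially. A two-dimensional orbit would be $S^2$ or $\mathbb{RP}^2$, and the invariant form $\eta_j$ would vanish on it. This is impossible for a contact form.

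So the action is transitive, $S_j$ is a Berger sphere, and $\mathrm{Aut}(S_j)^0$ is generated by the left translations and the Reeb flow. Rescaling the metric on $\xi_j^\perp$ deforms $S_j$ equivariantly to a round sphere, which we absorb into $K$. We may thus assume that $C=K\times C'$, where $\mathrm{Aut}(C')^0$ is a torus.

After shrinking, the closure $R$ of $\sigma(\Gamma)$ is connected. Write $R=R_zR_s$, where $R_z$ is the central torus and $R_s=[R,R]$. The group $R_s$ consists of left translations of $K$.

After shrinking again, $\Gamma\to R/R_s$ lifts to a homomorphism $\phi:\Gamma\to\mathrm{Lie}(R_z)$. The homomorphisms $\sigma_t=\sigma\exp(-t\phi)$ give a smooth family of standard quotients, each a flat $C$-bundle over $P$. By Ehresmann's theorem this is a deformation, and $\sigma_1$ takes values in $R_s$.

The subgroup $\Gamma_1=\Gamma\cap\pi_1(T^k\times N)$ is nilpotent and normal. The identity component of the closure of $\sigma(\Gamma_1)$ is therefore a normal torus of $R$, and so lies in $R_z$. Hence $\sigma_1$ maps a finite-index subgroup of $\Gamma_1$ into the finite group $R_z\cap R_s$. After shrinking to a product subgroup, $\sigma_1$ factors through $\Gamma_Q$.

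The group now acts trivially on $C'$. By Belgun's classification, every Sasakian structure on a compact simply connected 3-manifold can be joined to a round one by a smooth path of Sasakian structures ([Be1]; see [BG, §10.1]). Deform each factor of $C'$ in this way, and let $G$ be the product of $K$ with the resulting copies of $SU(2)$. This gives (2). ∎

## 6. Applications

### Proof of Corollary C

In real dimension six, $G$ is a power of $SU(2)$. The universal cover of (2) either consists of two Sasakian factors, or consists of one Sasakian factor, a line and a complex curve $Y$.

We use the fact that $\mathrm{Hom}(\pi,SU(2))$ is path-connected when $\pi$ is the fundamental group of a closed oriented surface [Go].

First we deform $\sigma$ to the trivial homomorphism. If $G$ and $Q$ are both nontrivial, then $G=SU(2)$, and $Q$ is a curve or a quotient of $\widetilde{SL}_2$. For a curve the fact above applies directly.

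In the other case we may assume that $Q$ is a circle bundle with nonzero Euler number. A power of the central fibre class $z$ then lies in the commutator subgroup. So $\sigma(z)$ has finite order if the image of $\sigma$ is abelian, and $\sigma(z)=\pm1$ otherwise. By Selberg's lemma, after shrinking, $\sigma$ factors through a surface group, and the fact applies again.

We now have type 1 or 2, except possibly in three cases.

- If $a=2$, then $F$ is $\mathbb Q\times\mathbb Q$ or a real quadratic field. This gives type 1 or 3.
- If $b=2$, then $\Gamma_Q$ is commensurable with the preimage of a cocompact lattice $\Delta_0\subset PSL_2(\mathbb R)^2$. This gives type 1 or 4, according as $\Delta_0$ is reducible or irreducible.
- If $b=1$ and $Y$ is a curve, deform $Y$ conformally and equivariantly to constant curvature.
  - For $Y=\mathbb H$ we get type 2 or 5, as in the previous case.
  - For $Y=\mathbb C$, Lemmas 4.1 and 5.1 deform a finite cover of the base to a product.
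  - For $Y=\mathbb P^1$, a finite cover of the base is a flat $SO(3)$-bundle over a surface. On a double cover its holonomy lifts to $SU(2)$, so it too deforms to a product.

  In the last two cases, Step 2 of Section 5 gives type 2.

All five types occur by Theorem 0. The lattices are classical: those of type 3 appear in [Sm], and those of types 4 and 5 come from quaternion algebras.

Finally, suppose a finite cover of a manifold of type 3 or 4 is homotopy equivalent to a product of closed 3-manifolds. Both factors are aspherical, and the fundamental group splits as $\Gamma_1\times\Gamma_2$.

In type 3, the rational Lie algebra would be a sum of two three-dimensional ideals. Some $\mathrm{ad}_x$ would then have rank one over $\mathbb Q$. But $\mathrm{ad}_x$ is $F$-linear, so its rank is even.

In type 4, the projection of an irreducible lattice to the first factor $PSL_2(\mathbb R)$ is injective with dense image. The closures of the images of $\Gamma_1$ and $\Gamma_2$ are commuting normal subgroups of this simple group, so one of them is trivial. The corresponding $\Gamma_j$ lies in the centre $\mathbb Z^2$ of $\widetilde{SL}_2^{\,2}$. This is impossible for a closed aspherical 3-manifold. ∎

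### Proof of Corollary D

We may assume that $M$ is as in Theorem B. Let $\Phi$ be a holomorphic volume form. For $v\in V$ we have $\mathcal L_v\Phi=\lambda(v)\Phi$ with $\lambda(v)$ constant. The function $\lambda$ is complex linear, since $\mathcal L_v\Phi=d\iota_v\Phi$. Its real part vanishes, since flows preserve $\int\Phi\wedge\overline\Phi$. Hence $\lambda=0$.

Contract $\Phi$ with a complex basis of $V$. The result $\Psi$ is a closed, nowhere vanishing, complex volume form on $V^\perp$. It has pure multidegree on $\widetilde M$, so it is closed along each factor separately.

On a compact $S_j$, contraction with fixed vectors from the other factors would give a closed complex 1-form with nowhere vanishing real part. This is impossible on a compact simply connected manifold. On a nontrivial $K$, it would give a holomorphic volume form on the flag manifold $K/T_K$, which is also impossible. So $C$ is a point.

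The form $\Psi$ descends to $B$ and shows that $c_1(TY)+\sum c_1(T\Sigma_i)=0$. By (H2) each term vanishes, so $b=0$. The argument that gave $\lambda=0$, applied on $B$ to the translations of $\mathbb C^a$, shows that they preserve $\Psi$. Therefore
$$\Psi=\Psi_Y\wedge dz_1\wedge\dots\wedge dz_a,$$
where $\Psi_Y$ is a $\Delta$-invariant holomorphic volume form on $Y$.

By Lemma 5.1, the forms $\Psi_Y$ and $dz_i$ stay invariant throughout the deformations of Sections 4 and 5. At each time, let $\zeta_1,\dots,\zeta_m$ be a basis of the constant $(1,0)$-forms on $V$. Each $d\zeta_j$ is a combination of the $e_i$. So $\zeta_1\wedge\dots\wedge\zeta_m\wedge\Psi$ is closed, and the canonical bundle stays trivial.

We end at $(T^k\times N)\times Q$, where $Q$ is Kähler with trivial canonical bundle. By Yau's theorem, we can deform the metric of $Q$ linearly to a Ricci-flat one. By the Beauville–Bogomolov theorem [Bea], a finite cover of $Q$ is the product of a flat torus and a simply connected manifold. Absorbing the torus into the nilmanifold proves the first assertion.

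The product of a primary Kodaira surface and a K3 surface is not aspherical. So the second factor is needed.

To see that the finite cover is needed, write $\mathrm{Nil}=\mathbb C\times\mathbb R$ with multiplication $(z,u)(z',u')=(z+z',u+u'+\mathrm{Im}\,\bar zz')$. Put $N_0=(\mathbb Z[\sqrt{-1}]\times\mathbb Z)\backslash\mathrm{Nil}$. The map
$$\big((z,u),(z',u')\big)\mapsto\big((-z,u+\tfrac12),(-z',u')\big)$$
induces an involution of $N_0\times N_0$. It is free, because a lattice element sending $z$ to $-z$ changes $u$ by an integer. It preserves the standard SKL structure and the holomorphic volume form $\zeta_1\wedge dz\wedge dz'$. It acts by $-1$ on $H^1(N_0\times N_0;\mathbb R)$. The quotient threefold thus has $b_1=0$, and is not diffeomorphic to a nilmanifold. ∎

### Proof of Proposition E

Locally conformally Kähler metrics lift to finite covers, so we may assume that $M$ is a standard quotient. By Lemma 2.1, the closure of the flows of $V\ne0$ is a compact torus of biholomorphisms whose Lie algebra satisfies $\mathfrak t\cap J\mathfrak t\ne0$.

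Suppose $M$ has a locally conformally Kähler metric. It is not globally conformally Kähler, since $M$ admits no Kähler metric [YZZ, Theorem 1]. Istrati [Is, Proposition 4.1 and Theorem 0.2] proved that a compact strictly locally conformally Kähler manifold with such a torus action admits a Vaisman metric. But a compact non-Kähler SKL manifold of dimension at least 3 admits no Vaisman metric [YZZ, Theorem 4]. ∎
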